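# On recovering a Λ-coalescent from the mutations in a single sample

Claude

*Autonomous unpublished manuscript*

Suppose that the genealogy of $n$ individuals is a $\Lambda$-coalescent and that only the site frequency spectrum at one locus is observed. We prove that $\Lambda$, in units of the mutation rate, can be estimated consistently as $n\to\infty$ if and only if the coalescent stays infinite. One estimator serves for all such $\Lambda$, and it uses only the mutations carried by more than half of the sample. Every moment of $\Lambda$ is estimated with error $h_n^{-1/2+o(1)}$, where $h_n$ is the mean height of the tree, and with error of order $h_n^{-1/2}$ if there is dust. No estimator improves on $h_n^{-1/2}$, even if it is given the tree. For $\beta(a,b)$-coalescents the border lies at $a=1$.

*Keywords:* beta-coalescent; coming down from infinity; consistent estimation; fixation line; site frequency spectrum

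## 1. Introduction and main results

Put $[n]:=\{1,\ldots,n\}$ and write $\varrho_n\pi$ for the restriction to $[n]$ of a partition $\pi$ of $\mathbb N$. Blocks are numbered in the order of their least elements. Let $\Lambda$ be a finite non-zero measure on $[0,1]$ with no atom at $1$. The $\Lambda$-coalescent $\{\Pi_t:t\ge0\}$ of Pitman [17] and Sagitov [18] starts from singletons, and whenever $\varrho_n\Pi_t$ has $m$ blocks, any given $k$ of them merge at rate

$$\lambda_{m,k}:=\int_{[0,1]}x^{k-2}(1-x)^{m-k}\Lambda(\mathrm dx),\qquad 2\le k\le m.$$

The total rates $g_m:=\sum_{k=2}^m\binom mk\lambda_{m,k}$ satisfy $g_1=0$ and

$$g_{m+1}-g_m=m\int_{[0,1]}(1-x)^{m-1}\Lambda(\mathrm dx).\tag{1}$$

Thus they are strictly increasing and determine $\Lambda$. Let $T_n$ be the first time at which $\varrho_n\Pi_t$ has one block, and put $h_n:=\mathbb ET_n$.

There are two possibilities [17]. Either almost surely $\Pi_t$ has infinitely many blocks for all $t>0$ (the coalescent *stays infinite*), or almost surely it has finitely many for all $t>0$ (it *comes down from infinity*). By Schweinsberg's criterion [19], it stays infinite if and only if $\sum_m1/\gamma_m=\infty$, where $\gamma_m:=\sum_k(k-1)\binom mk\lambda_{m,k}$. It has *dust* if $\int x^{-1}\Lambda(\mathrm dx)<\infty$, and then it stays infinite. Without dust, $\Pi_t$ almost surely has no singletons for $t>0$ [17]. The $\beta(a,b)$-coalescent stays infinite for $a\ge1$ and has dust for $a>1$.

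Each block mutates at rate $r$, and a mutation is *carried* by the elements of that block. Multiplying $\Lambda$ and $r$ by the same constant changes only the unit of time. We therefore take $r=1$ and treat the total mass of $\Lambda$ as unknown. Concretely, let $\mathcal P_1,\mathcal P_2,\ldots$ be unit Poisson processes, independent of each other and of $\Pi$. A point $t\in\mathcal P_i$ is a mutation if $i$ is the least element of a block of $\Pi_t$, and that block is its set of carriers. The *marked genealogy* of $[n]$ is the path of $\varrho_n\Pi$ up to time $T_n$ together with its mutations. Let $\xi_{n,i}$ be the number of mutations with exactly $i$ carriers in $[n]$. The vector $(\xi_{n,i})_{1\le i<n}$ is the site frequency spectrum. We shall use only its upper half,

$$\xi_n^+:=(\xi_{n,i})_{n/2<i<n},\qquad J=J(n):=\sum_{n/2<i<n}\xi_{n,i}.$$

Functionals of the tree, such as the number of collisions $X_n$, have been studied at length (see [7]), largely because of their bearing on inference from mutations. For $\Lambda=\beta(2,b)$, Iksanov, Marynych and Möhle [10] proved that $X_n/\log^2n\to1/(2\zeta(2,b))$ almost surely, with normal fluctuations of relative size $(\log n)^{-1/2}$. So in this family one large tree determines $b$. The tree, however, is not observed. This paper asks when the mutations in one large sample determine the measure $\Lambda$. We first recall what is known; see [3] for a survey.

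If there is no dust, the number of mutations is asymptotic to a deterministic sequence (see [1, 4]). This sequence depends only on the behavior of $\Lambda$ near zero. For $\beta(a,2-a)$ with $a<1$, the low-frequency end of the spectrum determines $a$ (see [2]).

If there is dust, the number of mutations divided by $n$ has a random limit (see [16]). It does not even give a consistent estimator of the mutation rate for known $\Lambda$.

If the *expected* spectrum is available, as from infinitely many independent trees, there are identifiability results by Spence, Kamm and Song [20]. A nonparametric estimator based on observed trees is given in [15].

For the genetic data of one sample, the closest general result is negative. Koskela, Jenkins and Spanò [13] proved that $\Lambda$ cannot be estimated consistently when there are finitely many genetic types. Wiuf [21] obtained a related negative result for demographic parameters in Kingman's coalescent.

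In the present model there is an exact criterion.

**Theorem 1.1 (Identification from one locus).**

(i) *There are random measures $\widehat\Lambda_n$, each a function of $\xi_n^+$ that does not depend on $\Lambda$, such that $\widehat\Lambda_n\to\Lambda$ weakly almost surely whenever the $\Lambda$-coalescent stays infinite.*

(ii) *Suppose that the $\Lambda$-coalescent comes down from infinity, and let $\varepsilon>0$ be small enough. Then no sequence of functions of the marked genealogies converges in probability to the total mass of the measure both under $\Lambda$ and under $\Lambda+\varepsilon\delta_{1/2}$.*

Part (i) is the substance of the theorem, and part (ii) is elementary. The next result shows that the mean height $h_n$ acts as the effective sample size. We write $Z_n=\mathrm O_{\mathbb P}(c_n)$ if $Z_n/c_n$ is tight.

**Theorem 1.2 (Rates).** *Let $f$ be a polynomial. There are estimators $\widehat f_n$, each a function of $\xi_n^+$ that does not depend on $\Lambda$, such that the following holds whenever the $\Lambda$-coalescent stays infinite.*

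(i) *For every $\varepsilon>0$, almost surely $|\widehat f_n-\int f\,\mathrm d\Lambda|\le J^{-1/2+\varepsilon}$ for all large $n$. Both $J/h_n$ and $h_n/(J\vee1)$ are tight. If there is dust, or if $f$ is constant, then*

$$\widehat f_n-\int f\,\mathrm d\Lambda=\mathrm O_{\mathbb P}(h_n^{-1/2}).$$

(ii) *Suppose that $\int|f|\,\mathrm d\Lambda>0$. There are $c>0$ and measures $\Lambda_n\to\Lambda$, all equal to $\Lambda$ near zero, such that every function $\varphi_n$ of the marked genealogy of $[n]$ satisfies*

$$\max_{\Lambda'\in\{\Lambda,\Lambda_n\}}\mathbb P_{\Lambda'}\Bigl\{\Bigl|\varphi_n-\int f\,\mathrm d\Lambda'\Bigr|\ge ch_n^{-1/2}\Bigr\}\ge\frac38.$$

*The bounds in probability that follow from* (i) *hold under $\Lambda_n$ as well.*

**Corollary 1.3 (Beta-coalescents).** *Let $\Lambda=r^{-1}\beta(a,b)$ with $a,b,r>0$ unknown. If $a\ge1$, all three parameters have strongly consistent estimators based on $\xi_n^+$. If $a>1$, the error is $\mathrm O_{\mathbb P}((\log n)^{-1/2})$, and for $b$ this order is optimal in the sense of Theorem 1.2(ii). If $a<1$, then $b$ cannot be estimated consistently, even from the marked genealogy.*

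For $a=2$, the spectrum thus determines $b$ to the same order of accuracy as the unobserved $X_n$ does in [10].

***Remark 1.4.*** The mutation rate has a particularly simple estimator. Let $\Lambda$ be $r^{-1}$ times a probability measure whose coalescent stays infinite. Let $n/2<k_1\le\cdots\le k_J<n$ be the numbers of carriers of the mutations counted by $\xi_n^+$. The proof shows that

$$\frac1J\sum_{j=1}^{J-1}\frac{n-k_{j+1}}{n-k_j}\to\frac r{1+r}\qquad\text{almost surely}.$$

***Remark 1.5.*** The rates are slow. For instance, $h_n$ is of order $\log\log n$ for the Bolthausen–Sznitman coalescent [8]. Theorem 1.2(ii) shows that this is unavoidable. We leave open whether the factor $J^\varepsilon$ can be removed when there is no dust, and which functionals of $\Lambda$ the spectrum determines when the coalescent comes down from infinity.

Mutations of high frequency lie on one ancestral line; for the Bolthausen–Sznitman coalescent, see [11] for their moments. They record when the other individuals join that line, but not when they merge with each other. Our idea is that individuals who join the line one after another must have belonged to distinct blocks beforehand. Suppose that a long run of mutations, during which none of them joins, comes first. Then the frequency of this pattern reveals the rate $g_m$.

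Ordering blocks by least elements goes back to the lookdown construction [5], and Lemma A.2 uses Hénard's fixation line [9]. The filter in Lemma 2.2 is that of Prony's method, and the intersection of intervals in rule (b) below is in the spirit of Lepski [14].

## 2. Proofs of Theorem 1.1(i) and Theorem 1.2(i)

In this section the coalescent stays infinite. Put $q_m:=1/(1+g_m)$. By (1), it suffices to estimate $q_m$ for each $m\ge2$.

Any two sets of carriers are nested or disjoint. Hence the mutations counted by $\xi_n^+$ give a chain $C_1\subset\cdots\subset C_J$ of proper subsets of $[n]$, with repetitions allowed. We first build an estimator $\widetilde q_m$ from this chain. The labels of the individuals are removed at the end of the section.

Put $u_j:=\min([n]\setminus C_j)$. For $m\ge2$ and $k\ge0$, call an index $j$ with $1\le j\le J-k-m+2$ *$(m,k)$-quiet* if, with $c:=u_{j+k+m-2}$,

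$$u_{j+k}<u_{j+k+1}<\cdots<u_{j+k+m-2}\qquad\text{and}\qquad C_j\cap[c]=C_{j+k}\cap[c].\tag{2}$$

The first condition is void for $m=2$. Call $j$ *$(m,k)$-tight* if, in addition, $[c]\setminus C_j$ has exactly $m-1$ elements. Let $N_m(k)$ and $N_m^*(k)$ be the numbers of quiet and tight indices.

If $J<3$, put $\widetilde q_m:=1$. Otherwise put $L:=\log J$ and apply the following rules.

(a) If $N_m^*(0)\ge J/L$, put $\widetilde q_m:=N_m^*(1)/N_m^*(0)$.

(b) If not, then for $M\ge m$ let $I_M$ be the set of $q\in[0,1]$ for which there are $\beta_{m+1},\ldots,\beta_M\in[-L,L]$ with

$$\Bigl|N_m(k+1)-qN_m(k)-\sum_{i=m+1}^M\beta_iN_i(k)\Bigr|\le LN_{M+1}(k)+L^4\sqrt J,\qquad0\le k\le L^2.\tag{3}$$

Each $I_M$ is a closed interval, possibly empty. Take the largest $M\le m+J$ for which $I_m\cap\cdots\cap I_M$ is non-empty, and let $\widetilde q_m$ be the smallest point of that intersection. If $I_m$ is empty, put $\widetilde q_m:=1$.

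To analyze $\widetilde q_m$, we follow individual $1$. Let $t_1<t_2<\cdots$ be the points of $\mathcal P_1$, put $t_0:=0$, and let $B_j$ be the block of $\Pi_{t_j}$ containing $1$. The definitions of quiet and tight indices apply to the infinite chain $(B_j)_{j\ge0}$, with $u_j:=\min(\mathbb N\setminus B_j)$. Until Lemma 2.3 they refer to this chain.

For a partition $\pi$ with infinitely many blocks, let $F(\pi)$ be its first block and $\ell_i(\pi)$ the least element of its $i$th block. In particular, $u_j=\ell_2(\Pi_{t_j})$. Let $\pi\circ\pi'$ be the partition obtained by merging the blocks of $\pi$ whose numbers lie in a common block of $\pi'$. Then

$$\ell_i(\pi\circ\pi')=\ell_{\ell_i(\pi')}(\pi),\tag{4}$$

and, for $c=\ell_l(\pi)$,

$$F(\pi\circ\pi')\cap[c]=F(\pi)\cap[c]\iff F(\pi')\cap[l]=\{1\}.\tag{5}$$

By the Markov property, $\Pi_{t_j}=\eta_1\circ\cdots\circ\eta_j$, where $\eta_1,\eta_2,\ldots$ are independent copies of $\Pi_{t_1}$. Put $\mathcal F_j:=\sigma(\eta_1,\ldots,\eta_j)$. For $i,l,m\ge2$, define

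$$\begin{aligned}
R_{il}&:=\mathbb P\{\ell_i(\eta_1)=l,\ F(\eta_1)\cap[l]=\{1\}\},\\
s_i(k)&:=\mathbb P\{B_k\cap[\ell_i(\Pi_{t_k})]=\{1\}\},\\
w_{ml}&:=\mathbb P\{u_0<u_1<\cdots<u_{m-2}=l\}.
\end{aligned}$$

Call a partition $\pi$ *$m$-separated* if it has at least $m$ blocks and exactly $m-1$ elements of $[\ell_m(\pi)]$ lie outside $F(\pi)$. Let $A_j$ be the event that $\Pi_{t_j}$ is $m$-separated.

**Lemma 2.1.**

(i) *The matrix $R$ is upper triangular and substochastic, $R_{ii}=q_i$, and $s_i(k)=\sum_l(R^k)_{il}$. The numbers $s_i(k)$ are non-increasing in $i$ and in $k$, and $s_i(k)\ge q_i^k$.*

(ii) *We have $w_{mm}>0$ and*

$$\mathbb P\{j\text{ is }(m,k)\text{-quiet}\mid\mathcal F_j\}=p_m(k):=\sum_{l\ge m}w_{ml}s_l(k),\tag{6}$$

$$\mathbb P\{j\text{ is }(m,k)\text{-tight}\mid\mathcal F_j\}=w_{mm}q_m^k1_{A_j}.\tag{7}$$

(iii) *If there is no dust, then $s_i(k)=\mathrm O(q_i^k)$ as $k\to\infty$, for each $i$.*

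**Proof.** (i) Always $\ell_i(\eta_1)\ge i$. Equality holds exactly when $[i]$ has no collision before the exponential time $t_1$, which has probability $q_i$.

Write $\Pi_{t_{k+1}}=\Pi_{t_k}\circ\eta_{k+1}$ and $l=\ell_i(\eta_{k+1})$. By (4) and (5), the event defining $s_i(k+1)$ occurs if and only if $F(\eta_{k+1})\cap[l]=\{1\}$ and $B_k\cap[\ell_l(\Pi_{t_k})]=\{1\}$. Hence

$$s_i(k+1)=q_is_i(k)+\sum_{l>i}R_{il}s_l(k),\qquad s_i(0)=1.\tag{8}$$

Monotonicity in $i$ follows from the definition of $s_i(k)$, and the other assertions follow from (8).

(ii) With positive probability, for each $1\le i\le m-2$ the only collision of $\varrho_m\Pi$ during $(t_{i-1},t_i]$ merges the first block with $\{i+1\}$. Then $u_i=i+2$ for $0\le i\le m-2$. Thus $w_{mm}>0$.

Consider first $j=0$, and mark with a prime the objects built from $\eta_{k+1},\eta_{k+2},\ldots$. By (4), $u_{k+i}=\ell_{u_i'}(\Pi_{t_k})$. So $0$ is quiet if and only if, for some $l\ge m$,

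$$u_0'<\cdots<u_{m-2}'=l\qquad\text{and}\qquad B_k\cap[\ell_l(\Pi_{t_k})]=\{1\}.$$

This has probability $p_m(k)$. On this event $c=\ell_l(\Pi_{t_k})\ge l\ge m$. Therefore the probability that $0$ is quiet with $c=m$ is $w_{mm}q_m^k$.

For general $j$, let primes refer to $\eta_{j+1},\eta_{j+2},\ldots$. By (4) and (5), $j$ is quiet if and only if $0$ is quiet for the primed sequence, and $c=\ell_{c'}(\Pi_{t_j})$. This gives (6). The set $[c]\setminus B_j$ contains the $c'-1\ge m-1$ points $\ell_i(\Pi_{t_j})$, $2\le i\le c'$. Hence a quiet $j$ is tight if and only if $c'=m$ and $A_j$ occurs. This gives (7).

(iii) Since $\eta_1$ has no singletons, $s_l(1)\le\mathbb P\{F(\eta_1)\cap[l]=\{1\}\}\to0$ as $l\to\infty$. Choose $l_0\ge i$ such that $s_l(1)\le q_i/2$ for $l>l_0$. The restriction of $R$ to $\{i,\ldots,l_0\}$ is triangular with distinct eigenvalues, of which $q_i$ is the largest. Therefore

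$$s_i(k+1)=\sum_l(R^k)_{il}s_l(1)\le Cq_i^k+\frac{q_i}2s_i(k),$$

and it follows that $q_i^{-k}s_i(k)$ is bounded. □

Let $S$ be the shift on sequences, $(Sx)(k):=x(k+1)$.

**Lemma 2.2.** *Fix $M\ge m\ge2$.*

(i) *There are constants $\beta_{m+1},\ldots,\beta_M$ and $C$ such that, for all $k\ge0$,*

$$\Bigl|p_m(k+1)-q_mp_m(k)-\sum_{i=m+1}^M\beta_ip_i(k)\Bigr|\le Cp_{M+1}(k).\tag{9}$$

(ii) *Suppose that there is no dust, and put $Q(z):=\prod_{i=m+1}^M(z-q_i)$. Then $(Q(S)p_i)(k)=\mathrm O(q_{M+1}^k)$ for $m<i\le M$, while*

$$\liminf_{k\to\infty}q_m^{-k}(Q(S)p_m)(k)>0.$$

**Proof.** For $m\le i\le M+1$, let $V_i$ be the space of sequences that differ from a linear combination of $s_i,\ldots,s_M$ by $\mathrm O(s_{M+1}(k))$. By (8) and the monotonicity in Lemma 2.1(i),

$$SV_i\subset V_i,\qquad(S-q_i)V_i\subset V_{i+1}\quad(i\le M).\tag{10}$$

By (6), $p_i-w_{ii}s_i\in V_{i+1}$ for $i\le M$, and $w_{M+1,M+1}s_{M+1}\le p_{M+1}\le s_{M+1}$. Since all $w_{ii}$ are positive, downward induction on $i$ shows that $V_i$ is unchanged if $s$ is replaced by $p$ throughout its definition. As $(S-q_m)p_m\in V_{m+1}$, this proves (i).

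By (10), $Q(S)V_{m+1}\subset V_{M+1}$. Together with Lemma 2.1(iii), this gives the first claim of (ii). By (10) again,

$$Q(S)p_m-w_{mm}Q(q_m)s_m\in V_{m+1}.$$

The elements of $V_{m+1}$ are $\mathrm O(q_{m+1}^k)$, whereas $s_m(k)\ge q_m^k$ and $Q(q_m)>0$. The second claim follows. □

We now return to the observed chain. Let $Y_n:=\#\{j\ge1:t_j<T_n\}=\#\{j\ge1:u_j\le n\}$, with $u_j$ taken from $(B_j)$. Then $Y_n\to\infty$ almost surely.

The Markov property and the monotonicity of $T_n$ in $n$ give $\mathbb P\{T_n>s+t\}\le\mathbb P\{T_n>s\}\mathbb P\{T_n>t\}$. Hence $h_n\le s\sum_{i\ge0}\mathbb P\{T_n>s\}^i$, that is,

$$\mathbb P\{T_n\le s\}\le s/h_n,\qquad s>0.\tag{11}$$

This inequality holds for every $\Lambda$. It shows, with Markov's inequality, that $T_n/h_n$ and $h_n/T_n$ are tight. Given $\Pi$, the variable $Y_n$ is Poisson with mean $T_n$. Moreover, $h_n\to\infty$, and $J=Y_n+\mathrm O(1)$ almost surely by Lemma A.1. Thus $Y_n/h_n$, $J/h_n$ and $h_n/(J\vee1)$ are tight.

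**Lemma 2.3.** *Fix $m\ge2$. Almost surely, for all large $n$,*

$$\max_{0\le k\le L^2+1}|N_m(k)-Jp_m(k)|\le L^3\sqrt J,\qquad|N_m^*(1)-q_mN_m^*(0)|\le L^3\sqrt J.\tag{12}$$

*Moreover, $N_m^*(1)-q_mN_m^*(0)=\mathrm O_{\mathbb P}(h_n^{1/2})$. If there is dust, or if $m=2$, then $\liminf_nN_m^*(0)/J>0$ almost surely.*

**Proof.** Let $Z_k(y)$ be the number of $(m,k)$-quiet indices $j\in[y]$ in the chain $(B_j)$, minus the sum of their conditional probabilities (6). Define $Z_k^*(y)$ in the same way from the tight indices and (7).

Put $d:=k+m$. The $j$th summand is $\mathcal F_{j+d}$-measurable, is bounded by $1$, and has conditional mean zero given $\mathcal F_j$. Splitting the indices modulo $d$ therefore gives $d$ martingales. For $d\le y$, the Azuma–Hoeffding inequality yields

$$\mathbb P\{|Z_k(y)|>x\}\le2d\exp\{-x^2/(4dy)\},$$

and the same bound holds for $Z_k^*$. Take $x=\sqrt y\log^2y$. By the Borel–Cantelli lemma, almost surely $|Z_k(y)|$ and $|Z_k^*(y)|$ are at most $\sqrt y\log^2y$ for all large $y$ and all $k\le2\log^2y$.

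By Lemma A.1, the observed counts differ from the corresponding counts over $j\in[Y_n]$ in $(B_j)$ by $\mathrm O(k+1)$. The random constant here does not depend on $n$ or $k$. Hence

$$\begin{aligned}
N_m(k)&=Jp_m(k)+Z_k(Y_n)+\mathrm O(k+1),\\
N_m^*(k)&=w_{mm}q_m^k\sum_{j\le Y_n}1_{A_j}+Z_k^*(Y_n)+\mathrm O(k+1).
\end{aligned}\tag{13}$$

This proves (12).

For fixed $k$, Doob's inequality gives $\mathbb E\max_{y'\le y}Z_k^*(y')^2\le Cy$. Since $Y_n/h_n$ is tight, $Z_k^*(Y_n)=\mathrm O_{\mathbb P}(h_n^{1/2})$, and the second assertion follows from (13). With dust, the last assertion follows from (13) and Lemma A.2. For $m=2$ it is trivial, since $N_2^*(0)=J$. □

**Proposition 2.4.** *For all $m\ge2$ and $\varepsilon>0$, almost surely $|\widetilde q_m-q_m|\le J^{-1/2+\varepsilon}$ for all large $n$. If there is dust, or if $m=2$, then $\widetilde q_m-q_m=\mathrm O_{\mathbb P}(h_n^{-1/2})$.*

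**Proof.** Whenever $n$ is large and rule (a) applies, (12) gives $|\widetilde q_m-q_m|\le L^4J^{-1/2}$. If there is dust, or if $m=2$, then rule (a) applies for all large $n$, and Lemma 2.3 also gives the bound in probability.

It remains to treat rule (b) in the absence of dust. Fix $M\ge m$. By (9) and (12), for all large $n$ the point $q_m$ belongs to each of $I_m,\ldots,I_M$. Consequently $\widetilde q_m\in I_M$. Let $\widetilde\beta_i$ be coefficients that go with $\widetilde q_m$ in (3). Insert (12) into (3), divide by $J$, and compare with (9). Since $p_{M+1}(k)=\mathrm O(q_{M+1}^k)$, we obtain

$$\Bigl|(\widetilde q_m-q_m)p_m(k)+\sum_{i=m+1}^M(\widetilde\beta_i-\beta_i)p_i(k)\Bigr|\le C\bigl(Lq_{M+1}^k+L^4J^{-1/2}\bigr),\qquad k\le L^2.$$

Apply $Q(S)$ to the sequence on the left and evaluate it at

$$k:=\lceil L/(2|\log q_{M+1}|)\rceil.$$

For large $n$, this uses only indices below $L^2$. We have $q_{M+1}^k\le J^{-1/2}$ and $|\widetilde\beta_i-\beta_i|\le2L$. Lemma 2.2(ii) therefore gives $|\widetilde q_m-q_m|\,q_m^k\le C'L^4J^{-1/2}$. Hence

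$$|\widetilde q_m-q_m|\le C''L^4J^{-1/2+\kappa},\qquad\kappa:=\frac{\log q_m}{2\log q_{M+1}}.$$

Without dust, $g_M\uparrow\int x^{-2}\Lambda(\mathrm dx)=\infty$. So $\kappa<\varepsilon$ if $M$ is chosen large enough. □

**Proof of Theorem 1.2(i).** Apply each of the $n!$ permutations of $[n]$ to the chain $(C_j)$, compute $\widetilde q_m$, and let $\widehat q_m$ be the lower median of the resulting values. A chain is determined up to relabeling by the sizes of its sets. Thus $\widehat q_m$ is a function of $\xi_n^+$.

Put $\mathcal G_n:=\sigma(\xi_{n'}^+:n'\ge n)$. By exchangeability, given $\mathcal G_n$ the chain is uniformly distributed over its relabelings. Hence, for any $\mathcal G_n$-measurable $x>0$,

$$1_{\{|\widehat q_m-q_m|>x\}}\le2\,\mathbb P\{|\widetilde q_m-q_m|>x\mid\mathcal G_n\}.\tag{14}$$

Taking expectations transfers the bound in probability from $\widetilde q_m$ to $\widehat q_m$.

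Next, let $E_{n_0}$ be the event that $|\widetilde q_m-q_m|>(J\vee1)^{-1/2+\varepsilon}$ for some $n\ge n_0$. With $x=(J\vee1)^{-1/2+\varepsilon}$ and $n\ge n_0$, the right-hand side of (14) is at most $2\mathbb P\{E_{n_0}\mid\mathcal G_n\}$. By reverse martingale convergence, this tends almost surely to $2\mathbb P\{E_{n_0}\mid\bigcap_n\mathcal G_n\}$. By Proposition 2.4, the limit decreases to zero as $n_0\to\infty$. So the almost sure bound transfers too.

Finally, put $\widehat g_m:=1/(\widehat q_m\vee n^{-1})-1$. By (1), $\int f\,\mathrm d\Lambda$ is a fixed linear combination of $g_2,\ldots,g_{\deg f+2}$. Let $\widehat f_n$ be the same combination of the $\widehat g_m$. □

For $m=2$, the mean of $\widetilde q_2$ over all relabelings is the expression in Remark 1.4. It converges by the same argument, because $0\le\widetilde q_2\le1$.

**Proof of Theorem 1.1(i).** Fix an enumeration of a countable weakly dense set of finite measures on $[0,1]$. For a finite measure $\Lambda'$ with total rates $g_m'$, put

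$$\Delta_n(\Lambda'):=\sum_{m\ge2}2^{-m}\bigl(|g_m'-\widehat g_m|\wedge1\bigr).$$

Let $\widehat\Lambda_n$ be the first measure in the list whose value of $\Delta_n$ is within $1/n$ of the infimum over the list. Since $\Delta_n$ is weakly continuous, $\Delta_n(\widehat\Lambda_n)\le\Delta_n(\Lambda)+1/n$, and this tends to zero almost surely. By (1), all moments of $\widehat\Lambda_n$, including the total mass, converge to those of $\Lambda$. On $[0,1]$ this implies weak convergence. □

## 3. Proofs of Theorem 1.1(ii), Theorem 1.2(ii) and Corollary 1.3

We use Le Cam's two-point method. Let $P_n$ and $P_n'$ be the laws of the marked genealogy of $[n]$ under measures $\Lambda$ and $\Lambda'$ with the same mass at zero. Put $\phi(y,y'):=y\log(y/y')-y+y'$, $\mu:=\Lambda+\Lambda'$ and

$$D(\Lambda,\Lambda'):=\int_{(0,1)}\phi\Bigl(\frac{\mathrm d\Lambda}{\mathrm d\mu},\frac{\mathrm d\Lambda'}{\mathrm d\mu}\Bigr)x^{-2}\mu(\mathrm dx).$$

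Given the tree, the mutations have the same law in both models. So the relative entropy $\mathrm{KL}(P_n,P_n')$ is that of two finite Markov chains. While there are $m$ blocks, it accumulates at rate $\sum_k\binom mk\phi(\lambda_{m,k},\lambda_{m,k}')$. Since $\phi$ is jointly convex and positively homogeneous, this rate is at most $D(\Lambda,\Lambda')$. With Pinsker's inequality, we obtain

$$2\,d_{\mathrm{TV}}(P_n,P_n')^2\le\mathrm{KL}(P_n,P_n')\le h_nD(\Lambda,\Lambda').\tag{15}$$

**Proof of Theorem 1.1(ii).** Here $\sup_nT_n<\infty$ almost surely, so $\sup_nh_n<\infty$ by (11). For $\Lambda'=\Lambda+\varepsilon\delta_{1/2}$ we have $D(\Lambda,\Lambda')\le4\varepsilon$. If $\varepsilon$ is small, (15) gives $d_{\mathrm{TV}}(P_n,P_n')\le1/2$ for all $n$. An estimator of the total mass that is consistent under both measures would force this distance to tend to $1$. □

**Proof of Theorem 1.2(ii).** A coalescent that stays infinite has $\Lambda(\{0\})=0$. So there is a Borel set $A$, bounded away from zero, with $\int_Af\,\mathrm d\Lambda\ne0$. Put

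$$\nu_A:=\int_Ax^{-2}\Lambda(\mathrm dx),\qquad\varepsilon_n:=\tfrac12(\nu_Ah_n)^{-1/2},\qquad\Lambda_n:=(1+\varepsilon_n1_A)\Lambda.$$

Both $D(\Lambda,\Lambda_n)$ and $D(\Lambda_n,\Lambda)$ are at most $\nu_A\varepsilon_n^2/2=1/(8h_n)$. By (15), the two laws are within $1/4$ in total variation. The two values of the integral of $f$ differ by $2ch_n^{-1/2}$ for a constant $c>0$. Hence the two error probabilities add up to at least $3/4$.

For the last assertion, note that $\mathbb P_{\Lambda_n}\{T_n\le4h_n\}\ge3/4-1/4$. Applying (11) to $\Lambda_n$ gives $\mathbb E_{\Lambda_n}T_n\le8h_n$. By (15) with the roles exchanged, the reverse relative entropy is at most $1$. Thus every event $E$ determined by the marked genealogy of $[n]$ satisfies

$$\mathbb P_{\Lambda_n}(E)\le\frac{1+\log2}{\log(1/\mathbb P_\Lambda(E))}.$$

Bounds in probability therefore carry over to $\Lambda_n$. □

**Proof of Corollary 1.3.** The triple $(a,b,r)$ is a smooth function of $\int x^i\Lambda(\mathrm dx)$, $i=0,1,2$. For $a>1$, the ratio $T_n/\log n$ converges in probability to a positive constant [6]. Since $T_n/h_n$ and $h_n/T_n$ are tight, $h_n$ is of order $\log n$. The positive statements now follow from Theorem 1.2(i).

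For the negative ones, take $\Lambda'(\mathrm dx):=(1-x)^\varepsilon\Lambda(\mathrm dx)$, which is a multiple of $\beta(a,b+\varepsilon)$. Then

$$D(\Lambda,\Lambda')\le\frac{\varepsilon^2}2\int_{(0,1)}\log^2(1-x)\,x^{-2}\Lambda(\mathrm dx)=\mathrm O(\varepsilon^2).$$

Apply (15) with $\varepsilon$ a small multiple of $(\log n)^{-1/2}$ if $a>1$, and with $\varepsilon$ a small constant if $a<1$. □

## Appendix

Two facts were postponed from Section 2. The first identifies the observed chain with the line of individual $1$.

**Lemma A.1.** *Suppose that the coalescent stays infinite. There are almost surely finite random integers $j_0$ and $j_1$ such that, for all large $n$, the chain $(C_j)$ consists of at most $j_1$ sets followed by the sets $B_j\cap[n]$, $j_0<j\le Y_n$.*

**Proof.** The indicators $1_{\{i\notin F(\Pi_t)\}}$, $i\ge2$, are exchangeable with mean $\mathrm e^{-g_2t}$. The maximal inequality for their averages, which form a reverse martingale, gives

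$$\mathbb P\{|F(\Pi_t)\cap[n]|\le n/2\text{ for some }n\ge2\}\le2\mathrm e^{-g_2t}.$$

Since $F(\Pi_t)$ increases with $t$, there is almost surely a $j_0$ such that $B_{j_0}$ contains a strict majority of every $[n]$.

The carriers of a mutation counted by $\xi_n^+$ must meet $B_{j_0}$. If the mutation occurs after $t_{j_0}$, its set of carriers is therefore one of the $B_j$ with $j_0<j\le Y_n$. Conversely, all these $B_j$ are counted. If it occurs no later than $t_{j_0}$, its set of carriers is contained in $B_{j_0}$.

It remains to bound the number of these early mutations uniformly in $n$. Call a block *large* if it contains a strict majority of $[n]$ for some $n\ge2$. Singletons are not large. By Kingman's paintbox representation [12] and the same maximal inequality, a block of $\Pi_t$ with frequency $y$ is large with conditional probability at most $2y$. So the expected number of large blocks of $\Pi_t$ is at most $2$. The expected number of mutations on large blocks up to time $t$ is then at most $2t$, and this number is almost surely finite for all $t$. □

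**Lemma A.2.** *If there is dust, then for each $m\ge2$, almost surely $\liminf_{y\to\infty}y^{-1}\sum_{j\le y}1_{A_j}>0$.*

**Proof.** We first reduce the claim to

$$\alpha:=\inf_{t\ge0}\mathbb P\{\Pi_t\text{ is }m\text{-separated}\}>0.\tag{16}$$

By (4), the map $i\mapsto\ell_i(\pi)$ sends $[\ell_m(\pi')]\setminus F(\pi')$ injectively into $[\ell_m(\pi\circ\pi')]\setminus F(\pi\circ\pi')$. Hence, if $\pi\circ\pi'$ is $m$-separated, so is $\pi'$.

Extend $(\eta_j)$ to an independent, identically distributed sequence indexed by $\mathbb Z$. Let $A_j^\infty$ be the event that $\eta_{i+1}\circ\cdots\circ\eta_j$ is $m$-separated for all $i<j$. It is a decreasing intersection of events of probability at least $\alpha$, and $A_j^\infty\subset A_j$. The ergodic theorem now shows that the lower limit is at least $\alpha$.

We prove (16). For $n\ge m$, let $e_n(t)$ be the probability that $\Pi_t$ is $m$-separated and $\ell_m(\Pi_t)=n$. This event means that $\varrho_n\Pi_t$ consists of a first block of size $n-m+1$ and $m-1$ singletons, one of which is $\{n\}$. There are $\binom{n-2}{m-2}$ such partitions, each with the same probability $z_n(t)$. Conditioning on the first collision gives

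$$z_n'=-g_nz_n+\sum_{k=2}^{n-m+1}\binom{n-m+1}k\lambda_{n,k}z_{n-k+1}.$$

Multiplying by $\binom{n-2}{m-2}$ and putting $i=n-k+1$, we get $e_n(0)=1_{\{n=m\}}$ and

$$e_n'=-g_ne_n+\Bigl(1-\frac{m-2}{n-1}\Bigr)\sum_{i=m}^{n-1}e_i\Gamma_{in},\qquad\Gamma_{in}:=\binom{n-1}{n-i+1}\lambda_{n,n-i+1}.\tag{17}$$

Let $G_{i,x}$ be the number of successes before the $(i-1)$th failure in Bernoulli trials with success probability $x$. Then

$$\Gamma_{in}=\int_{(0,1)}\mathbb P\{G_{i,x}=n-i+1\}\,x^{-2}\Lambda(\mathrm dx),\qquad\sum_{n>i}\Gamma_{in}=g_i.\tag{18}$$

The increasing Markov chain with rates $\Gamma$ is the fixation line of [9], shifted by one. The triangular system (17) is the forward equation of this chain, started at $m$ and killed with probability $(m-2)/(n-1)$ on arrival at each $n>m$.

For $m=2$ there is no killing, and $\sum_ne_n(t)=1$ because $\Pi_t$ has at least two blocks. So the chain started at $2$ does not explode. It visits every $m$ with positive probability, so it does not explode from $m$ either. If $\mathcal R$ denotes the range of the chain started at $m$, it follows that

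$$\alpha=\inf_t\sum_ne_n(t)\ge\mathbb E\prod_{n\in\mathcal R,\ n>m}\Bigl(1-\frac{m-2}{n-1}\Bigr).$$

All factors are positive. It therefore suffices to show that $\sum_{n\in\mathcal R}1/n<\infty$ almost surely.

Put $W(n):=\sum_{l=2}^ng_l/(l(l-1))$. By (1),

$$W(\infty)=\sum_{i\ge1}\int(1-x)^{i-1}\Lambda(\mathrm dx)=\int x^{-1}\Lambda(\mathrm dx)<\infty.$$

Choose $\delta>0$ with $\Lambda((\delta,1))>0$. By the law of large numbers, $G_{i,x}/i\to x/(1-x)$ in probability. By (18) and Fatou's lemma, for all large $i$ the chain jumps from $i$ to some $n\ge(1+\delta)i$ at rate at least $c_1>0$. Since $g_l$ is increasing, such a jump raises $W$ by at least $c_2g_i/i$, where $c_2>0$.

The total jump rate at $i$ is $g_i$. So for all $i$ above some $i_0$, the expected increase of $W$ in the next jump is at least $c_1c_2/i$. Summing over the jumps gives

$$\mathbb E\sum_{i\in\mathcal R,\ i>i_0}\frac1i\le\frac{W(\infty)}{c_1c_2}<\infty.$$

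This proves (16). □
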